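\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Opt}{\operatorname{\mathsf{Opt}}}
\newcommand{\PoA}{\operatorname{\mathsf{PoA}}}
\newcommand{\WEq}{\operatorname{\mathsf{WEq}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Price of Anarchy of Large Congested Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
On a fixed network with polynomial costs, the price of anarchy of nonatomic routing tends to one in heavy traffic. We ask whether this remains true when the network is large and traffic is measured per road. For square grids whose costs are drawn independently from a finite family of regularly varying functions, we prove that it does if and only if the index of variation (for polynomials, the degree) has a unique median. In particular it can fail for affine costs. For a self-dual pair of power costs we compute the limiting price of anarchy exactly: it exceeds one and does not depend on the traffic. In light traffic we prove an infinite-volume form of Skinner's prediction that inefficiency survives precisely at the percolation threshold.
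\end{abstract}

\section{Introduction}\label{se:intro}

It has been known since Pigou \cite{Pig} that drivers who choose their own routes can produce a worse traffic pattern than a planner would. The outcome of their choices is described by the equilibrium of Wardrop \cite{War}. The loss is measured by the price of anarchy of Koutsoupias and Papadimitriou \cite{KP}, which compares the equilibrium cost with the least possible cost.

Computations on city networks by Youn et al.\ \cite{YGJ} and O'Hare et al.\ \cite{OCW} indicate that the loss fades when demand is high. Colini-Baldeschi, Cominetti and Scarsini \cite{CCS} began the mathematical explanation of this fact and recognized the role of regular variation. With Mertikopoulos \cite{CCMS} they then proved that polynomial costs give a price of anarchy tending to one in both heavy and light traffic, whatever the topology.

These theorems fix the network, and the demand at which they take effect depends on it. A city, however, has a large total demand mainly because it has many roads. To conclude that a congested city is nearly efficient, one needs to know that a high load \emph{per road} suffices, regardless of the size of the network. We study this question in the basic model of a large road network, a grid with finitely many types of road placed at random.

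\subsubsection*{Contribution}

Our main result is a necessary and sufficient condition. Give the edges of the $n\times n$ grid independent regularly varying costs, and send a demand $\rho n$ from one side to the other. If the index of a random cost has a unique median, the price of anarchy tends to one as $\rho\to\infty$, uniformly over all large $n$. Otherwise there are arbitrarily high densities $\rho$ at which arbitrarily large grids have a price of anarchy bounded away from one. This happens, for instance, when the costs are $1$ and $x$ with equal probabilities, although each single grid is then efficient in the heavy traffic limit.

The reason is percolation. A minority of expensive roads can be bypassed locally, and a minority of cheap roads forms small islands that are of little use. When neither kind is a minority, the cheap roads form tortuous clusters of every size. Drivers then face Pigou's choice, between a long cheap detour and a short congested route, at every length scale. More traffic only moves the inefficiency to a larger scale.

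One family of critical models can be solved exactly. If the costs are $x^k$ and $x^{1/k}$ with equal probabilities, the price of anarchy converges, as $n\to\infty$, to
\[
\frac{2\,k^{k/(k+1)}}{k+1}\qquad\text{for every }\rho>0 .
\]

Finally we turn to light traffic. Skinner \cite{Ski} simulated a one-way lattice with costs $1$ and $x$, and predicted that in a large system the price of anarchy has a sharp peak at the percolation threshold. We show that the price of anarchy has an infinite-volume limit, and that this limit tends to one as $\rho\to0$ if and only if the proportion of congestible roads is not critical. This holds for his lattice and for $\Z^d$ in every dimension $d\ge2$. Remark~\ref{re:limits} explains how the statement differs from his prediction.

\subsubsection*{Related literature}

Worst-case bounds are due to Roughgarden and Tardos \cite{RT} for affine costs and to Roughgarden \cite{Rou} for general classes. Wu et al.\ \cite{WMCX} extend the heavy traffic theorems to arbitrary patterns of demand growth, and Cominetti et al.\ \cite{CDS} describe the intermediate range of demands. This work concerns a fixed network. The counterexamples in \cite{CCS,CCMS} rely on costs that oscillate at all scales, whereas ours come from the geometry.

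For large networks, Valiant and Roughgarden \cite{VR} find Braess's paradox in random graphs at a suitably chosen demand, and Baillon and Carlier \cite{BC} study continuum limits of equilibria. The closest work to ours is that of Skinner \cite{Ski}, who introduced the link between the price of anarchy and percolation. His evidence is numerical and heuristic.

Several ideas come from the study of disordered conductors. Ambegaokar et al.\ \cite{AHL} argue that the percolation threshold selects the relevant resistances. Planar self-duality was used to compute conductivities by Keller \cite{Kel} and Dykhne \cite{Dyk}, and nonlinear duality relations appear in \cite{SK,LK}. Our Lemma~\ref{le:limit} is a variant of classical stochastic homogenization \cite{DM}. The essential input on critical clusters is the theorem of Aizenman and Burchard \cite{AB}.

\section{The model}\label{se:model}

A network is a finite multigraph with a source $s$ and a destination $t$. Edges are two-way roads unless stated otherwise. A \emph{route} is a simple path from $s$ to $t$. A \emph{flow} $x$ of value $M$ gives each route $P$ a mass $x_P\ge0$, with total $M$. The load of an edge is $x_e=\sum_{P\ni e}x_P$. Each edge has a continuous nondecreasing cost $c_e:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$. Put
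\[
F_e(x)=\int_0^xc_e(v)\,dv,\qquad C(x)=\sum_ex_ec_e(x_e),\qquad \Phi(x)=\sum_eF_e(x_e).
\]
A flow is an \emph{equilibrium} if it uses only routes of least cost. Equivalently, it minimizes $\Phi$ among flows of its value \cite{BMW}. The least route cost $L$ is the same in all equilibria, and it is a subgradient of the convex function $M\mapsto\min\Phi$. We write $\WEq=ML$, $\Opt=\min C$ and $\PoA=\WEq/\Opt$.

The grid $G_n$ is the subgraph of $\Z^2$ on $\{0,\dots,n\}\times\{1,\dots,n\}$, with the left column contracted to $s$ and the right column contracted to $t$. It has fewer than $2n^2$ edges. Its planar dual $G_n^*$ has its terminals below and above the grid, and is isomorphic to $G_n$. We identify each edge with the dual edge crossing it. The routes of $G_n^*$ are then the minimal $s$--$t$ cuts of $G_n$.

A cost $c$ is \emph{regularly varying of index} $k\ge0$ if $c(\tau x)/c(x)\to\tau^k$ as $x\to\infty$, for all $\tau>0$. The index of a polynomial is its degree. Fix a finite family of such costs, each with a positive probability, and draw the costs of the edges of $\Z^2$ independently from it. Let $k_e$ be the index of $c_e$. Exactly one of the following holds.
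\begin{itemize}
\item The index has a \emph{unique median}: for some $k$, both $\Prob(k_e<k)<\frac12$ and $\Prob(k_e>k)<\frac12$.
\item The family has two consecutive indices $a<b$ with
\begin{equation}\label{eq:critical}
\Prob(k_e\le a)=\Prob(k_e\ge b)=\tfrac12 .
\end{equation}
\end{itemize}

Let $\Gamma_{n,\rho}$ be the game on $G_n$ with demand $M=\rho n$. We call $\rho$ the \emph{density}.

\begin{definition}
The grids are \emph{uniformly well behaved} if, almost surely,
\[
\lim_{\rho\to\infty}\ \limsup_{n\to\infty}\ \PoA(\Gamma_{n,\rho})=1 .
\]
\end{definition}

Set $W_n(\rho)=n^{-2}\min\Phi$ and $\lambda_n(\rho)=L/n$. The function $W_n$ is convex, $W_n(0)=0$, and
\begin{equation}\label{eq:basic}
\lambda_n(\rho)\in\partial W_n(\rho),\qquad \WEq(\Gamma_{n,\rho})=n^2\rho\,\lambda_n(\rho).
\end{equation}
Routing along the rows shows that $W_n(\rho)$ has a deterministic bound independent of $n$. So does $\lambda_n(\rho)\le W_n(2\rho)/\rho$.

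For a flow $z$ in $G_n$ or $G_n^*$ and a set $S$ of edges, write
\[
\|z\|_{\theta,S}=\Bigl(n^{-2}\sum_{e\in S}z_e^\theta\Bigr)^{1/\theta},
\]
omitting $S$ when it contains all edges. The letter $K$ denotes deterministic positive constants. They may change from line to line and do not depend on $n$ or $\rho$.

\section{Well behaved grids}\label{se:well}

\subsection{General result}

The behavior of large grids in heavy traffic is decided by the law of the index alone.

\begin{theorem}\label{th:main}
The grids are uniformly well behaved if and only if the index has a unique median.
\end{theorem}

The two implications are Theorems~\ref{th:well} and~\ref{th:ill}. Both use the next two lemmas. The first says that equilibrium delays form a flow in the dual grid.

\begin{lemma}\label{le:dual}
If $x$ is an equilibrium of $\Gamma_{n,\rho}$, there is a flow $y$ of value $n\lambda_n(\rho)$ in $G_n^*$ such that $y_e\le c_e(x_e)$ for all $e$, with equality when $x_e>0$.
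\end{lemma}

\begin{proof}
Let $u$ be any function on the vertices with $u(s)=0$ and $u(t)=L$. For $0\le\tau<L$, the edges between $\{u\le\tau\}$ and $\{u>\tau\}$ contain a route $Q_\tau$ of $G_n^*$. Choose it as a function of the set $\{u\le\tau\}$, and let $y_Q$ be the Lebesgue measure of $\{\tau:Q_\tau=Q\}$. This gives a flow of value $L$ with
\begin{equation}\label{eq:level}
y_e\le|u(v)-u(v')|\qquad\text{for }e=vv'.
\end{equation}
Take for $u$ the distance from $s$ with edge lengths $c_e(x_e)$. Then $y_e\le c_e(x_e)$. Every route of $G_n$ meets every route of $G_n^*$, so $\sum_ex_ey_e\ge ML=\sum_ex_ec_e(x_e)$. This forces equality wherever $x_e>0$. \qed
\end{proof}

The second says that the loads on a minority of the edges are controlled by the other loads.

\begin{lemma}\label{le:minority}
Let $S$ be the set of edges whose cost lies in a given subfamily of probability less than $\frac12$, and let $1\le\theta<\theta'$. Almost surely, for all large $n$, every flow $z$ in $G_n$ or $G_n^*$ satisfies
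\[
\|z\|_\theta\le K\|z\|_{\theta',S^c}.
\]
\end{lemma}

\begin{proof}
The two cases are alike, so consider $G_n$. For an edge $f$ of $\Z^2$, let $N_f$ be the number of vertices joined to an endpoint of $f$ by a path in $S$. By (P1) in Appendix~\ref{se:tools}, $N_f$ has an exponential tail. By the Borel--Cantelli lemma and the ergodic theorem, almost surely for all large $n$, no route lies in $S$ and
\[
\sum_{f\in G_n}N_f^m\le Kn^2,\qquad m=\frac{\theta\theta'}{\theta'-\theta}.
\]
Let $e\in S$ belong to an $S$-cluster with $N$ vertices. A route through $e$ contains one of the at most $4N$ edges $f\notin S$ that touch this cluster. Hence $z_e^\theta\le\sum_f(4N_f)^{\theta-1}z_f^\theta$, summed over those edges. Each $f$ is counted for at most $2N_f$ edges $e$. Therefore
\[
\sum_ez_e^\theta\le\sum_{f\notin S}(4N_f)^\theta z_f^\theta ,
\]
and H\"older's inequality gives the claim. \qed
\end{proof}

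\subsection{Costs with a unique median index}

\begin{theorem}\label{th:well}
If the index has a unique median, then almost surely there is $n_0$ such that
\[
\lim_{\rho\to\infty}\ \sup_{n\ge n_0}\PoA(\Gamma_{n,\rho})=1 .
\]
If moreover the costs are polynomials, the supremum is $1+O(\rho^{-\eta})$ for some $\eta>0$.
\end{theorem}

\begin{proof}
Let $k$ be the median, $q=k+1$, and $0<\varepsilon<\frac12$. We show that $\Opt$ and $\WEq$ are both close to $qn^2W_n(\rho)$, using the elementary bounds of Lemma~\ref{le:rv}. Every route has at least $n$ edges, so a flow $x$ of value $\rho n$ has $\|x\|_1\ge\rho$. By Lemma~\ref{le:rv}(b),
\begin{equation}\label{eq:large}
W_n(\rho)\ge\rho/K-K .
\end{equation}

\emph{The optimum.} Let $x$ be optimal, $\varphi=\Phi(x)/n^2$, and $S=\{e:k_e<k\}$. If the family has indices below $k$, choose $\theta<\theta'<q$ with $\theta>1+j$ for every such index $j$. Lemma~\ref{le:minority} and Lemma~\ref{le:rv}(b),(d) give
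\[
n^{-2}\sum_{e\in S}F_e(x_e)\le K\bigl(1+\|x\|_{\theta',S^c}^\theta\bigr)\le K(1+\varphi)^{\theta/\theta'}.
\]
Outside $S$, Lemma~\ref{le:rv}(a) gives $x_ec_e(x_e)\ge(q-\varepsilon)F_e(x_e)-K_\varepsilon$. So, for some $\eta>0$,
\begin{equation}\label{eq:optlow}
n^{-2}\Opt\ge(q-\varepsilon)\varphi-K(1+\varphi)^{1-\eta}-2K_\varepsilon .
\end{equation}

\emph{The equilibrium.} Now let $x$ be an equilibrium and $y$ its dual flow. Put $J=\WEq/n^2=n^{-2}\sum_ex_ey_e$ and $S=\{e:k_e>k\}$. If the family has indices above $k$, choose $\theta<\theta'<1+1/k$ with $\theta>1+1/j$ for every such index $j$ (here $1/0=\infty$). Lemma~\ref{le:minority}, applied to $y$, and Lemma~\ref{le:rv}(c),(d) give
\[
n^{-2}\sum_{e\in S}x_ec_e(x_e)\le K\bigl(1+\|y\|_{\theta',S^c}^\theta\bigr)\le K(1+J)^{\theta/\theta'}.
\]
Outside $S$ we have $x_ec_e(x_e)\le(q+\varepsilon)F_e(x_e)+K_\varepsilon$. So, after decreasing $\eta$,
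\begin{equation}\label{eq:equp}
J\le(q+\varepsilon)W_n(\rho)+K(1+J)^{1-\eta}+2K_\varepsilon .
\end{equation}

Both estimates hold for $n\ge n_0$, where $n_0$ depends on neither $\rho$ nor $\varepsilon$. Both $\varphi$ and $J$ are at least $W_n(\rho)$, so by \eqref{eq:large} they diverge with $\rho$, uniformly in $n$. Hence $\PoA\le(q+2\varepsilon)/(q-2\varepsilon)$ for all large $\rho$ and all $n\ge n_0$.

For polynomials, the two bounds used outside $S$ hold with $\varepsilon=0$ and with $K(1+F_e(x_e))^{1-1/q}$ in place of $K_\varepsilon$. By Jensen's inequality, \eqref{eq:optlow} and \eqref{eq:equp} then hold with $\varepsilon=K_\varepsilon=0$ and a smaller $\eta$. The rate follows from \eqref{eq:large}. \qed
\end{proof}

\section{Ill behaved grids}\label{se:ill}

In this section we treat the critical case \eqref{eq:critical}. The proofs are in Appendix~\ref{se:proofs}. The first step is that the delay on a large grid grows at a rate that no single road has.

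\begin{proposition}\label{pr:growth}
Under \eqref{eq:critical} there are $\eta,\rho_0>0$ such that, almost surely, for every $\rho\ge\rho_0$ and all $n$ large enough (depending on $\rho$),
\[
\rho^{a+\eta}\le\lambda_n(\rho)\le\rho^{b-\eta}.
\]
\end{proposition}

Such intermediate growth is incompatible with efficiency.

\begin{theorem}\label{th:ill}
Under \eqref{eq:critical} there is $\delta>0$ such that, almost surely,
\[
\limsup_{\rho\to\infty}\ \limsup_{n\to\infty}\ \PoA(\Gamma_{n,\rho})\ge1+\delta .
\]
\end{theorem}

\begin{corollary}
Grids with affine costs are uniformly well behaved if and only if the probability of a constant cost differs from $\frac12$.
\end{corollary}

In the next example the inefficiency is present at every density and can be computed. Part (b) shows that it is also visible near the critical proportion.

\begin{theorem}\label{th:exact}
Let $k>1$ and $\rho>0$. Let each cost be $x^k$ with probability $p$ and $x^{1/k}$ otherwise, and put $R_k=2k^{k/(k+1)}/(k+1)$.
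\begin{enumerate}[{\rm(a)}]
\item If $p=\frac12$, then $\lambda_n(\rho)\to\rho$ and $\PoA(\Gamma_{n,\rho})\to R_k$ in probability as $n\to\infty$.
\item For every $\varepsilon>0$ and all $p$ close enough to $\frac12$, the probability that $|\PoA(\Gamma_{n,\rho})-R_k|>\varepsilon$ tends to zero as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $R_k>1$, $R_4\approx1.21$, and $R_k\to2$ as $k\to\infty$. On every fixed grid these costs give $\PoA\to1$ as $\rho\to\infty$, by \cite{CCMS}. So the limits in $n$ and $\rho$ do not commute.
\end{remark}

\section{Light traffic}\label{se:light}

Now let each edge independently be \emph{open}, with cost $x$, with probability $p\in(0,1)$, and \emph{closed}, with cost $1$, otherwise. We consider two families of networks.
\begin{itemize}
\item The \emph{box} is the subgraph of $\Z^d$ on $\{0,\dots,n\}\times\{1,\dots,n\}^{d-1}$, where $d\ge2$. Its edges are two-way.
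\item The \emph{cylinder} is the network of \cite{Ski}. Here $d=2$ and $n$ is even. The vertices are the $z\in\{0,\dots,n\}\times\Z/n\Z$ with $z_1+z_2$ even, and one-way edges lead from $z$ to $z+(1,\pm1)$.
\end{itemize}
In both cases the layers $z_1=0$ and $z_1=n$ are contracted to $s$ and $t$. The game $\Gamma_{n,\rho}$ has demand $\rho n^{d-1}$, and $W_n=n^{-d}\min\Phi$, so \eqref{eq:basic} holds with $n^d$ in place of $n^2$. Let $p_c$ be the critical probability of bond percolation on $\Z^d$ for the box, and of planar oriented percolation for the cylinder.

\begin{theorem}\label{th:light}
For $0<\rho<p/4$, $\PoA(\Gamma_{n,\rho})$ converges in probability to a constant $\PoA_p(\rho)$. Moreover,
\[
\lim_{\rho\to0}\PoA_p(\rho)=1\quad\text{if }p\ne p_c,\qquad\qquad\limsup_{\rho\to0}\PoA_{p_c}(\rho)>1 .
\]
\end{theorem}

\begin{remark}\label{re:limits}
Skinner keeps the total demand equal to one, so his density is $1/n$. We let $n\to\infty$ first and $\rho\to0$ afterwards, and we do not prove the statement for his coupled limit. In Theorems~\ref{th:ill} and~\ref{th:light} we also leave open whether the critical price of anarchy has a limit in $\rho$. For boxes with $3\le d\le10$, the assertion at $p_c$ uses the recent preprint \cite{Fen}. No other result depends on it.
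\end{remark}

\appendix

\section{Regular variation and percolation}\label{se:tools}

\begin{lemma}\label{le:rv}
Let $c$ be a cost of index $k$ with primitive $F$. The following hold for all $x\ge0$, with $K$ depending on $c$ and $\theta$.
\begin{enumerate}[{\rm(a)}]
\item $F$ is regularly varying of index $k+1$, and $xc(x)/F(x)\to k+1$ as $x\to\infty$.
\item $x^\theta\le K(1+F(x))$ if $\theta=1$ or $1\le\theta<1+k$.
\item $y^\theta\le K(1+xy)$ if $0\le y\le c(x)$ and $1\le\theta<1+1/k$.
\item $F(x)\le K(1+x^\theta)$ if $\theta>1+k$, and $xc(x)\le K(1+c(x)^\theta)$ if $\theta>1+1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Karamata's theorem \cite[Section 1.5]{BGT}. Parts (b) and (d) follow from $c(x)=x^{k+o(1)}$ and $F(x)\ge c(1)(x-1)$. For (c), note that $y^{\theta-1}\le K(1+x)$ and $y\le c(1)+xy$. \qed
\end{proof}

The next lemma is a form of the existence of P\'olya peaks \cite[Section 2.5]{BGT}.

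\begin{lemma}\label{le:peak}
Let $W$ be positive and continuous for large $\rho$, and suppose that $\gamma=\limsup_{\rho\to\infty}\log W(\rho)/\log\rho$ is finite. For all $\varepsilon>0$ and $\sigma>1$ there are arbitrarily large $\rho$ such that
\[
W(\tau\rho)\le W(\rho)\max\{\tau^{\gamma-\varepsilon},\tau^{\gamma+\varepsilon}\}\qquad\text{for }1/\sigma\le\tau\le\sigma .
\]
If $W$ is convex, its left derivative at such a point satisfies $\rho W'_-(\rho)\ge(\gamma-\varepsilon)W(\rho)$. The same holds near zero, with $\gamma=\liminf_{\rho\to0}\log W(\rho)/\log\rho$ and arbitrarily small $\rho$.
\end{lemma}

\begin{proof}
Put $\psi(v)=\log(W(\rho)\rho^{-\gamma})$, where $\rho=e^v$ in the first case and $\rho=e^{-v}$ in the second. Then $\psi$ is continuous on a half-line $[v_*,\infty)$ and $\limsup\psi(v)/v=0$. Since $\psi(v)+\varepsilon v$ is unbounded above, there are arbitrarily large $v_1$ at which it attains its maximum over $[v_*,v_1]$. Since $\psi(v)-\varepsilon v\to-\infty$, this function attains its maximum over $[v_1,\infty)$ at some $v_0$. Together these give $\psi(v)\le\psi(v_0)+\varepsilon|v-v_0|$ for all $v\ge v_*$, which is the displayed bound. Letting $\tau\uparrow1$ gives the bound on the derivative. \qed
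\end{proof}

We use the following known facts about independent bond percolation. Distances are in the maximum norm, and $\pi(r)$ is the probability that an open path from the origin reaches distance $r$.

\begin{enumerate}[(P1),leftmargin=*]
\item On $\Z^2$, $p_c=\frac12$. For $p<p_c$, the number of vertices reached from the origin has an exponential tail, on $\Z^d$ and on the oriented lattice \cite[Theorems 6.75 and 11.11]{Gri}, \cite[Section 7]{Dur}. On the oriented lattice we use only that $\pi(r)$ decays exponentially.

\item On $\Z^2$ at $p=\frac12$ there is $\eta_0\in(0,1]$ with the following property. The probability that a square of side $3r$ contains an open path of diameter at least $r$ with fewer than $r^{1+\eta_0}$ edges tends to zero as $r\to\infty$. See \cite[Theorem 1.3]{AB} and the discussion after it.

\item For $p>p_c$, with probability tending to one, the box and the cylinder contain at least $n^{d-1}/K$ edge-disjoint open routes. For the box see \cite[Theorem 7.68 and Lemma 11.22]{Gri}. On the oriented lattice, the block construction of \cite[Sections 9--11]{Dur} gives a crossing of an $n\times n$ square with probability at least $1-Ke^{-n/K}$, at every supercritical parameter. The sprinkling inequality \cite[Theorem 2.45]{Gri} and Menger's theorem turn this into $n/K$ disjoint crossings.

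\item At $p_c$, $\pi(r)\le Kr^{-\eta_1}$ for some $\eta_1\in(0,1]$. See \cite[Theorem 11.89]{Gri} for $\Z^2$, \cite[Theorem 1.1]{DTT} for the oriented lattice, \cite{FH} for $d\ge11$, and \cite[Theorem 1]{Fen} for all $d\ge3$.

\item At $p_c$, the expected number of vertices at distance $r$ that are reached from the origin by open paths inside $[-r,r]^d$ is at least one \cite{Ham}.
\end{enumerate}

\section{Omitted proofs}\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:ill}}

We first show that a flow which seldom uses closed edges must travel far.

\begin{lemma}\label{le:tortuous}
Let each edge belong to $S$ independently with probability $\frac12$. There is $r_0$ such that, almost surely, for every integer $r\ge r_0$ and all large $n$, every flow $z$ of value $\zeta n$ in $G_n$ or $G_n^*$ satisfies
\[
\|z\|_1+r^2\|z\|_{1,S}\ge\zeta r^{\eta_0}/36 .
\]
\end{lemma}

\begin{proof}
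It suffices to treat $G_n$. Call the edges of $S$ closed and the others open. Partition the vertices of $\Z^2$ into $r\times r$ squares. The \emph{enlargement} of a square is its union with its eight neighbors. A square is \emph{bad} if the event in (P2) occurs in its enlargement. Let $\epsilon_r$ be the probability of this.

The squares visited by a route contain a self-avoiding chain of $m=\lfloor n/r\rfloor$ adjacent squares that starts on the left side. There are at most $n4^m$ such chains. If half the squares of a chain are bad, then at least $m/18$ of its bad squares have disjoint enlargements. So the probability that some chain is half bad is at most $n8^m\epsilon_r^{m/18}$. For large $r$ this is summable in $n$. Hence, for all large $n$, every route visits at least $m/2$ squares that are not bad.

Give open edges weight $1$ and closed edges weight $r^2$. For $n>3r$, a route visiting a square has a subpath of diameter at least $r$ in its enlargement. If the square is not bad, this subpath has weight at least $r^{1+\eta_0}$. An edge lies in at most nine enlargements, so each route $P$ has weight at least $mr^{1+\eta_0}/18\ge nr^{\eta_0}/36$. Multiply by $z_P$ and sum. \qed
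\end{proof}

\begin{proof}[of Proposition~\ref{pr:growth}]
Let $x$ be an equilibrium and $y$ its dual flow. Write $\lambda=\lambda_n(\rho)$ and
\[
J=\rho\lambda=n^{-2}\sum_ex_ey_e\ge n^{-2}\Phi(x).
\]
We apply one argument to the two choices
\begin{align*}
(z,\zeta,A,B,S)&=(x,\ \rho,\ 1+a,\ 1+b,\ \{e:k_e\ge b\}),\\
(z,\zeta,A,B,S)&=(y,\ \lambda,\ 1+1/b,\ 1+1/a,\ \{e:k_e\le a\}).
\end{align*}
In both, $z$ has value $\zeta n$ and $1\le A<B\le\infty$. We claim that, for fixed $0<\theta<A<\theta'<B$ and all large $n$,
\begin{equation}\label{eq:norms}
\|z\|_1^\theta\le K(1+J),\qquad\|z\|_{1,S}^{\theta'}\le K(1+J).
\end{equation}
The second bound follows from H\"older's inequality and Lemma~\ref{le:rv}(b),(c). If $A=1$, then $z=x$, and the first bound follows from Lemma~\ref{le:rv}(b). If $A>1$, we may assume $\theta>1$. Let $S'=\{e:k_e<a\}$ when $z=x$, and $S'=\{e:k_e>b\}$ when $z=y$. An edge lies in $S'$ with probability less than $\frac12$. So Lemma~\ref{le:minority} gives $\|z\|_1\le K\|z\|_{\theta,(S')^c}$, and Lemma~\ref{le:rv}(b),(c) proves the claim.

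Fix $\theta'\in(A,B)$, then $\xi>0$ with $(1-2\xi)\theta'>A$, and then $\theta<A$ with $(1+\xi\eta_0)\theta>A$. For large $\zeta$ apply Lemma~\ref{le:tortuous} with $r=\lceil\zeta^\xi\rceil$. For fixed $\rho$ only finitely many values of $r$ occur, because $\lambda_n(\rho)$ is bounded in $n$. We obtain
\[
\|z\|_1\ge\zeta^{1+\xi\eta_0}/K\qquad\text{or}\qquad\|z\|_{1,S}\ge\zeta^{1-2\xi}/K .
\]
By \eqref{eq:norms}, there are deterministic $\eta',\zeta_0>0$ such that $J\ge\zeta^{A+\eta'}$ whenever $\zeta\ge\zeta_0$.

The first choice gives $\lambda\ge\rho^{a+\eta'}$. In particular $\lambda\ge\zeta_0$ for large $\rho$, and the second choice gives $\rho\ge\lambda^{1/b+\eta'}$. The two inequalities prove the proposition. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:ill}]
Let $\alpha=a+1$ and $\beta=b+1$. Define $\sigma>1$, $\kappa>0$ and $R$ by
\begin{equation}\label{eq:kappa}
\kappa\sigma^\alpha=\alpha,\qquad\kappa\sigma^\beta=\beta,\qquad R(q)=\frac{q}{\kappa\sigma^q}.
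\end{equation}
The function $\log R$ is strictly concave and vanishes at $\alpha$ and $\beta$. Thus $R>1$ on $(\alpha,\beta)$ and $R\le1$ elsewhere. No index lies in $(a,b)$, so Lemma~\ref{le:rv}(a) gives
\[
\lim_{x\to\infty}\frac{xc_e(x)}{F_e(\sigma x)}=\kappa R(k_e+1)\le\kappa .
\]
Hence, for every $\varepsilon>0$, we have $xc_e(x)\le(1+\varepsilon)\kappa F_e(\sigma x)+K_\varepsilon$ for all $x$. The planner can take the equilibrium of density $\sigma\rho$ and divide it by $\sigma$. (For affine costs, with $\sigma=2$, this idea is in \cite{RT}.) Therefore
\begin{equation}\label{eq:poalow}
\PoA(\Gamma_{n,\rho})\ge\frac{\rho\lambda_n(\rho)}{(1+\varepsilon)\kappa W_n(\sigma\rho)+2K_\varepsilon}.
\end{equation}

Fix a realization for which Proposition~\ref{pr:growth} holds. The $W_n$ are convex and locally uniformly bounded, so along a subsequence they converge pointwise to a convex function $W$. By \eqref{eq:basic}, along this subsequence $\liminf\lambda_n(\rho)\ge W'_-(\rho)$. Also by \eqref{eq:basic},
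\[
\tfrac\rho2\,\lambda_n\bigl(\tfrac\rho2\bigr)\le W_n(\rho)\le\rho\lambda_n(\rho).
\]
It follows that $W(\rho)\to\infty$ and that $\gamma=\limsup_{\rho\to\infty}\log W(\rho)/\log\rho$ lies in $[\alpha+\eta,\beta-\eta]$. At the arbitrarily large points $\rho$ given by Lemma~\ref{le:peak}, \eqref{eq:poalow} yields
\[
\limsup_{n\to\infty}\PoA(\Gamma_{n,\rho})\ge\frac{\gamma-\varepsilon}{(1+\varepsilon)\kappa\sigma^{\gamma+\varepsilon}+2K_\varepsilon/W(\rho)} .
\]
Let $\rho\to\infty$ along these points, and then $\varepsilon\to0$. The right side tends to $R(\gamma)$. So we can take for $1+\delta$ the minimum of $R$ on $[\alpha+\eta,\beta-\eta]$. \qed
\end{proof}

Theorems~\ref{th:exact} and~\ref{th:light} need an infinite-volume limit. We prove it for the box, which includes $G_n$, and for the cylinder, with independent costs from any finite family.

For a one-way edge put $H_e(y)=\sup_{x\ge0}(xy-F_e(x))$, $y\in\mathbb R$. For a two-way edge use $|y|$ in place of $y$. These functions are convex, lower semicontinuous and nonnegative, and they vanish at $0$. They are finite for $|y|<c_\infty$, where $c_\infty$ is the least value of $\sup c$ in the family. For a function $u$ on the vertices, let $\nabla u(e)$ be its increment along $e$. Define
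\[
\Psi_n(\lambda)=n^{-d}\min\Bigl\{\sum_eH_e(\nabla u(e)):\ u(s)=0,\ u(t)=\lambda n\Bigr\}.
\]
For such a $u$ and any flow $x$ of value $M$, Fenchel's inequality gives $Mu(t)\le\Phi(x)+\sum_eH_e(\nabla u(e))$. Equality holds when $x$ is an equilibrium and $u$ is the equilibrium distance from $s$. Hence
\begin{equation}\label{eq:legendre}
W_n(\rho)=\max_{\lambda\ge0}\bigl(\rho\lambda-\Psi_n(\lambda)\bigr),\qquad\text{attained at }\lambda_n(\rho).
\end{equation}

Cut the cylinder along $z_2=0$, so that both networks are pieces of an infinite lattice and have a boundary. Let $\Psi_n^{\mathrm b}\ge\Psi_n$ be the same minimum under the stronger constraint that $u(z)=\lambda z_1$ on the whole boundary.

\begin{lemma}\label{le:limit}
For $0\le\lambda<c_\infty$, both $\Psi_n(\lambda)$ and $\Psi^{\mathrm b}_n(\lambda)$ converge in $L^1$ to a constant $w(\lambda)$. If $\lambda_0<c_\infty$ and $\Prob(\lambda_n(\rho)\le\lambda_0)\to1$, then, in probability,
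\[
W_n(\rho)\to\max_{0\le\lambda\le\lambda_0}\bigl(\rho\lambda-w(\lambda)\bigr).
\]
\end{lemma}

\begin{proof}
The function $u(z)=\lambda z_1$ shows that the convex functions $\Psi_n$ are uniformly bounded on compact subsets of $[0,c_\infty)$. They are nonnegative and vanish at $0$, so they are uniformly Lipschitz on $[0,\lambda_0]$. Thus the second assertion follows from the first and \eqref{eq:legendre}. For the first, fix $\lambda>0$ and put $w=\liminf\Ex\Psi_n(\lambda)$.

The lattice has a basis $v_1,\dots,v_d$, made of the unit vectors or of $(1,\pm1)$. Its edges $(z,i)$ lead from $z$ to $z+v_i$. Let $\nu\in\{1,\frac12\}$ be its number of vertices per unit volume. Write $\omega$ for the configuration of costs, and define shifts by $(\tau_z\omega)_{(z',i)}=\omega_{(z+z',i)}$.

\emph{Step 1: averaging the minimizers.} Let $u_n(\cdot\,;\omega)$ attain $\Psi_n(\lambda)$. We have $H_e(y)/y\to\infty$ as $y\to+\infty$. So the positive part of $\nabla u_n$ at a uniformly chosen edge is uniformly integrable. In the box the negative part is as well. The average of $\nabla u_n$ over the \emph{forward} edges, those that increase $z_1$, is exactly $\lambda$. In the cylinder all edges are forward. So in both cases $\nabla u_n$ at a uniform edge is bounded in $L^1$.

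Choose weights $\chi_n(z)\in[0,1]$ on the vertices, with Lipschitz constant $O(n^{-1/2})$, that vanish within distance $3$ of the boundary and equal $1$ beyond distance $\sqrt n$. Their sum $N_n$ is asymptotic to $\nu n^d$. Set
\[
g_n^i(\omega)=\frac1{N_n}\sum_z\chi_n(z)\,\nabla u_n\bigl((z,i);\tau_{-z}\omega\bigr).
\]
The edge $(z,i)$ has the same cost in $\tau_{-z}\omega$ as $(0,i)$ has in $\omega$. So Jensen's inequality gives
\[
\nu\sum_i\Ex H_{(0,i)}(g_n^i)\le\Ex\Psi_n(\lambda)+o(1).
\]
The $g_n^i$ are bounded in $L^1$ and have uniformly integrable positive parts. Only $o(n^d)$ edges have weight less than one, so the average of $\Ex g_n^i$ over the forward directions is at least $\lambda-o(1)$. Finally, $\nabla u_n$ sums to zero around each lattice square. Shifting the summation index therefore gives
\[
\Ex\bigl|g_n^i+g_n^j\circ\tau_{v_i}-g_n^j-g_n^i\circ\tau_{v_j}\bigr|=O(n^{-1/2}).
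\]

\emph{Step 2: a limit with stationary increments.} Pass to a subsequence with $\Ex\Psi_n(\lambda)\to w$. By Koml\'os's theorem \cite{Kom}, the Ces\`aro means of a further subsequence of $(g_n^i)_i$ converge almost surely to integrable limits $g^i$. By the last display there is a function $U$ on the lattice with $U(0)=0$ and $\nabla U(z,i)=g^i\circ\tau_z$. Convexity and Fatou's lemma give
\begin{equation}\label{eq:energy}
\nu\sum_i\Ex H_{(0,i)}(\nabla U(0,i))\le w .
\end{equation}
Because the positive parts are uniformly integrable, Fatou's lemma also shows that the forward average of $\Ex g^i$ is at least $\lambda$.

Average $U$ over the reflections in the coordinates other than $z_1$, acting on both $z$ and $\omega$. Then multiply it by a suitable constant in $(0,1]$. By convexity \eqref{eq:energy} is preserved, and now $\Ex U(z)=\lambda z_1$. The $L^1$ ergodic theorem in each direction $v_i$ gives $\Ex|U(z)-\lambda z_1|=o(n)$, uniformly over the vertices of the $n$th network.

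\emph{Step 3: restoring the boundary values.} Fix $\xi>0$ with $\lambda+\xi<c_\infty$, and let $D(z)$ be the distance to the boundary. Let $u(z)$ be the median of the three numbers
\[
\lambda z_1-\xi D(z),\qquad U(z),\qquad\lambda z_1+\xi D(z).
\]
Then $u$ is admissible for $\Psi_n^{\mathrm b}(\lambda)$. On each edge $\nabla u$ lies between the least and the greatest of the three increments, so $H_e(\nabla u)\le H_e(\nabla U)+K$. By Step 2, the expected number of vertices with $u\ne U$ is $o(n^d)$. The ergodic theorem and \eqref{eq:energy} now give $\Ex(\Psi_n^{\mathrm b}(\lambda)-w)_+\to0$. Since $\Psi_n\le\Psi_n^{\mathrm b}$ and $\liminf\Ex\Psi_n(\lambda)=w$, both converge to $w$ in $L^1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:exact}]
Here $c_\infty=\infty$ and $\lambda_n(\rho)$ is bounded. By Lemma~\ref{le:limit}, $\Psi_n$ and $W_n$ have limits $w^p$ and $W^p$, with $W^p(\rho)=\sup_{\lambda\ge0}(\rho\lambda-w^p(\lambda))$.

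We claim that $n^2\Psi_n(\lambda)$ is the minimum of $\sum_eH_e(y_e)$ over flows $y$ of value $\lambda n$ in $G_n^*$. Indeed, each admissible $u$ yields such a flow with $y_e\le|\nabla u(e)|$, by \eqref{eq:level}. Conversely, given $y$, every route of $G_n$ has $y$-length at least $\lambda n$. So the $y$-distance from $s$, truncated at $\lambda n$, is admissible and satisfies $|\nabla u(e)|\le y_e$.

On $[0,\infty)$, $H_e$ is the primitive of $c_e^{-1}$, and inversion exchanges $x^k$ and $x^{1/k}$. Since $G_n^*$ is isomorphic to $G_n$, it follows that $w^p=W^{1-p}$. Thus
\begin{equation}\label{eq:selfdual}
W^p(\rho)=\sup_{\lambda\ge0}\bigl(\rho\lambda-W^{1-p}(\lambda)\bigr).
\end{equation}
Let $p=\frac12$. Taking $\lambda=\rho$ gives $W^{1/2}(\rho)\ge\rho^2/2$. Inserting this in the right side gives the reverse inequality. So $W^{1/2}(\rho)=\rho^2/2$, and $\lambda_n(\rho)\to\rho$ by \eqref{eq:basic}.

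Take $\alpha=1+1/k$ and $\beta=1+k$ in \eqref{eq:kappa}, so that $\sigma=k^{k/(k^2-1)}$. Both costs satisfy $xc_e(x)=\kappa F_e(\sigma x)$ exactly. Therefore
\begin{equation}\label{eq:exactpoa}
\PoA(\Gamma_{n,\rho})=\frac{\rho\lambda_n(\rho)}{\kappa W_n(\sigma\rho)}
\end{equation}
for every $p$. For $p=\frac12$ this converges to $2/(\kappa\sigma^2)=2\sigma^{k-1}/(k+1)=R_k$, which proves (a).

For (b), tile a large grid with copies of $G_m$ and use on each a minimizer for $\Psi_m^{\mathrm b}$. With Lemma~\ref{le:limit} this shows that $w^p(\lambda)=\inf_m\Ex\Psi_m^{\mathrm b}(\lambda)$. This is an infimum of polynomials in $p$, so it is upper semicontinuous. Hence $\limsup_{p\to1/2}W^p(\rho)\le\rho^2/2$. On the other hand $W^p(\rho)+W^{1-p}(\rho)\ge\rho^2$ by \eqref{eq:selfdual}. So $W^p(\rho)\to\rho^2/2$ for every $\rho$ as $p\to\frac12$. By convexity the one-sided derivatives converge to $\rho$, and (b) follows from \eqref{eq:basic} and \eqref{eq:exactpoa}. \qed
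\end{proof}

\subsection*{Proofs of Section~\ref{se:light}}

At criticality we need paths with few closed edges. In the plane, logarithmic bounds go back to \cite{CCD}. The following inequality gives such a bound on all our lattices.

\begin{lemma}\label{le:passage}
In a finite graph, directed or not, let each edge be open independently with probability $p\in(0,1)$. Suppose there is a path from $v_0$ to $v_1$, and let $T$ be the least number of closed edges on such a path. Then $\Ex T\le-\log\Prob(T=0)$.
\end{lemma}

\begin{proof}
We explore the graph, keeping a counter $j$ and vertex sets $S\subseteq S'$. Start with $j=0$ and $S=S'=\{v_0\}$, and repeat the following until $v_1\in S$.
\begin{enumerate}[(i)]
\item If an unrevealed edge leads from $S$ to some $v\notin S$, reveal it and add $v$ to $S'$. If the edge is open, add $v$ to $S$ as well.
\item If there is no such edge, replace $S$ by $S'$ and increase $j$ by one.
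\end{enumerate}
Vertices of $S$ can be reached with at most $j$ closed edges, and vertices of $S'$ with at most $j+1$. Every revealed edge has both ends in $S'$. In particular step (ii) enlarges $S$, so the number of steps is bounded.

Let $X$ and $Y$ be the conditional probabilities that $v_1$ can be reached from $S$ and from $S'$, respectively, along open unrevealed edges. Then $X\le Y$ and $Y>0$. We show that
\[
Z=j+1-X/Y-\log Y
\]
is a supermartingale. In step (ii), $X$ changes from $0$ to $Y$ and $Y$ is unchanged, so $Z$ is unchanged. In step (i), the new value of $X$ has conditional mean $X$. The new value $Y'$ of $Y$ does not depend on the state of the edge, and $Y'\ge Y$. So the expected change of $Z$ is
\[
\frac XY\Bigl(1-\frac Y{Y'}\Bigr)+\log\frac Y{Y'}\le1-\frac Y{Y'}+\log\frac Y{Y'}\le0 .
\]
At the start $Z=-\log\Prob(T=0)$, and at the end $Z=j\ge T$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:light}]
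Now $F_e(x)=x$ on closed edges and $F_e(x)=x^2/2$ on open edges.

\medskip\noindent\textbf{The limit.}
Putting load $1$ on every forward edge gives $W_n(1)\le1-p/2+o(1)$ in probability. We have $\lambda_n(\rho)\le W_n(1)/(1-\rho)$ and $c_\infty=1$. So Lemma~\ref{le:limit} applies for $\rho<p/2$ and gives a convex limit $W(\rho)$. Both forms of $F_e$ dominate the convex function equal to $x^2/2$ on $[0,1]$ and to $x-\frac12$ beyond. Jensen's inequality on the $n^d$ forward edges therefore gives $W(\rho)\ge\rho^2/2$.

By scaling flows, $W_n(\rho)/\rho$ is a minimum of affine functions of $\rho$ with nonnegative coefficients. Hence $W(\rho)/\rho$ is concave and $W(\rho)/\rho^2$ is nonincreasing. Concavity gives $W'_+\le W'_-$, so the convex function $W$ is differentiable and $\lambda_n(\rho)\to W'(\rho)$. Since $C(x)=\Phi(2x)/2$, for $\rho<p/4$ we obtain
\begin{equation}\label{eq:curve}
\PoA(\Gamma_{n,\rho})=\frac{2\rho\lambda_n(\rho)}{W_n(2\rho)}\ \longrightarrow\ \PoA_p(\rho)=\frac{2\rho W'(\rho)}{W(2\rho)} .
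\end{equation}

\medskip\noindent\textbf{The case $p<p_c$.}
By (P1) there is $\xi>0$ such that $\chi=\sum_ze^{\xi|z|}\Prob(0\to z)$ is finite, where $0\to z$ means that an open path leads from $0$ to $z$. A simple path with $j$ closed edges consists of $j+1$ disjoint open paths joined by single edges. By the BK inequality \cite[Theorem 2.12]{Gri}, the probability that such a path leads from a given vertex to distance $m$ is at most $e^{-\xi m}(2de^\xi\chi)^{j+1}$.

Take $m=\lfloor n/4\rfloor$, so that in the cylinder the region reachable in $m$ steps does not wrap around. Sum over $j\le n/K$ and over the starting vertices. For large $K$ we find that, with probability tending to one, every route has at least $n/K$ closed edges. Thus $W(\rho)\ge\rho/K$. By convexity, $W(\rho)/\rho$ and $W'(\rho)$ have the same positive limit as $\rho\to0$, and \eqref{eq:curve} tends to $1$.

\medskip\noindent\textbf{The case $p>p_c$.}
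Dividing the demand equally among the routes in (P3) gives $W(\rho)\le K\rho^2$. So the monotone function $W(\rho)/\rho^2$ has a limit $\mu\in(0,\infty)$ as $\rho\to0$. By convexity $W'(\rho)/\rho\to2\mu$, and again \eqref{eq:curve} tends to $1$.

\medskip\noindent\textbf{The case $p=p_c$.}
We prove that, for small $\rho$,
\begin{equation}\label{eq:lightgrowth}
\rho^{2-\eta_1/2}/K\le W(\rho)\le K\rho^{1+1/(2d)} .
\end{equation}
Below, the constants $K$ do not depend on $r$.

For the lower bound fix an integer $r$. Let $S$ be the set of open edges with an endpoint from which an open path reaches distance $r$. For large $n$ we have $|S|\le Kn^d\pi(r)$ with probability at least $\frac12$. Cut a route at its first visits to the layers $z_1=2r,4r,\dots$ Each of the $\lfloor n/(2r)\rfloor$ complete pieces either contains a closed edge or has its first $r$ edges in $S$. Summing over the routes of an equilibrium $x$ and using the Cauchy--Schwarz inequality, we get
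\[
\frac\rho3\le\frac r{n^d}\sum_{e\text{ closed}}x_e+\frac1{n^d}\sum_{e\in S}x_e\le rW_n(\rho)+K\sqrt{\pi(r)W_n(\rho)} .
\]
The limit $W(\rho)$ is deterministic, so it satisfies the same inequality. Taking $r=\lceil\rho^{-1/2}\rceil$ and using (P4) gives the lower bound.

For the upper bound fix $r\ge2$ and let $e_1$ be the first unit vector. By (P5) and symmetry, some vertex $z$ with $z_1=r$ is reached from $0$ inside $[-r,r]^d$ with probability at least $(2r+1)^{-d}$. Reflect in the hyperplane $z_1=r$, reversing the arrows in the oriented case, and apply Harris's inequality. It follows that $2re_1$ is reached from $0$ inside $[-3r,3r]^d$ with probability at least $(2r+1)^{-2d}$. By Lemma~\ref{le:passage}, the best path between these points in that cube has at most $K\log r$ closed edges in expectation.

Now divide the demand equally among the vertices of layer $0$. From each vertex $z$ of the layers $0,2r,4r,\dots$, send its share to $z+2re_1$ along the best path in $z+[-3r,3r]^d$. When this cube meets the boundary, use a fixed shortest path instead, stopping at layer $n$. This concerns $o(n^d)$ vertices. Concatenate the paths and erase loops. Each edge is used by at most $Kr^{d-1}$ of the paths, and each path carries at most $2\rho$. Taking expectations and letting $n\to\infty$ gives
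\[
W(\rho)\le K\rho\,\frac{\log r}r+K\rho^2r^{2d-2}.
\]
The choice $r=\lceil\rho^{-1/(2d-1)}\rceil$ completes the proof of \eqref{eq:lightgrowth}.

By \eqref{eq:lightgrowth}, $\gamma=\liminf_{\rho\to0}\log W(\rho)/\log\rho$ lies in $(1,2)$. Lemma~\ref{le:peak} with $\sigma=2$, together with \eqref{eq:curve}, gives
\[
\limsup_{\rho\to0}\PoA_{p_c}(\rho)\ge\frac{2\gamma}{2^\gamma}>1 .\qquad\qed
\]
\end{proof}

\end{document}
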